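\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\R}{\mathbb R}
\newcommand{\bs}{\mathcal{BS}}
\newcommand{\class}{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\inte}{\operatorname{int}}

\title{Maximizers of the Blaschke--Santal\'o functional\\ with two log-concave weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

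\begin{abstract}
We solve the maximization problem for the functional
$$
\Bigl(\int_{\R^n}e^{-\alpha\Phi}\rho_1\,dx\Bigr)^{\frac1\alpha}
\Bigl(\int_{\R^n}e^{-\beta\Phi^*}\rho_2\,dy\Bigr)^{\frac1\beta}
$$
over even convex functions $\Phi$, for arbitrary even log-concave weights $\rho_1,\rho_2$ and arbitrary $\alpha,\beta>0$. This answers a question of Colesanti, Kolesnikov, Livshyts and Rotem in the whole log-concave class.

We prove that every even solution of the Euler--Lagrange equation, which is of Monge--Amp\`ere type, is a global maximizer. We determine exactly when a maximizer exists, and we show that it is unique apart from an explicit Gaussian factor. The inequalities of Ball and Klartag correspond to equal weights and equal exponents. We also obtain a symmetrized Talagrand inequality and a strong Brascamp--Lieb inequality for optimal transport maps between even log-concave measures.

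The proof symmetrizes two copies of the problem, repeats the doubling indefinitely, and ends with the law of large numbers.
\end{abstract}

\section{Introduction}

For an origin-symmetric convex body $K\subset\R^n$ with polar body $K^\circ$, the Blaschke--Santal\'o inequality states that $|K||K^\circ|\le|B_2^n|^2$. Its counterpart for even functions is due to K.~Ball \cite{Ball}:
\begin{equation}\label{ball}
\int e^{-\Phi}\,dx\int e^{-\Phi^*}\,dy\le(2\pi)^n,
\qquad \Phi^*(y)=\sup_x\bigl(\ip xy-\Phi(x)\bigr).
\end{equation}
We refer to Artstein-Avidan, Klartag, Milman \cite{AKM}, Fradelizi, Meyer \cite{FM} and the survey of Fradelizi, Meyer, Zvavitch \cite{FMZ} for extensions and history.

All the extremizers of (\ref{ball}) are Gaussian. In search of inequalities of the same kind with other extremizers, Colesanti, Kolesnikov, Livshyts and Rotem \cite{CKLR} considered the functional
\begin{equation}\label{BS}
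\bs(\Phi)=\bs_{\alpha,\beta,\rho_1,\rho_2}(\Phi)=
\Bigl(\int e^{-\alpha\Phi}\rho_1\,dx\Bigr)^{\frac1\alpha}
\Bigl(\int e^{-\beta\Phi^*}\rho_2\,dy\Bigr)^{\frac1\beta},\qquad \alpha,\beta>0.
\end{equation}
Its natural domain is the class $\class$ of even lower semi-continuous convex functions $\Phi\colon\R^n\to(-\infty,+\infty]$ which are finite near the origin and tend to $+\infty$ at infinity. They asked the following.

\begin{question}[{\cite[Question 1.1]{CKLR}}]\label{question}
Let $\rho_1,\rho_2$ be even. When does $\bs$ have a maximizer, is it unique, and how can it be characterized?
\end{question}

If $\alpha=\beta$ and $\rho_1=\rho_2$ is log-concave, then $|x|^2/2$ is a maximizer. This is a theorem of Klartag \cite{Klartag}, who deduced it from (\ref{ball}) and Caffarelli's contraction theorem. Using hyperbolic contractions, Rotem \cite{Rotem} recently proved the corresponding inequality $\mu(K)\mu(K^\circ)\le\mu(B_2^n)^2$ for sets, conjectured by Cordero-Erausquin \cite{Cordero}. Both arguments compare the problem with a rotation-invariant model, and both use the same weight on the two sides. For different weights, the sharp inequalities of \cite{CKLR} rely on reflection symmetries, as do the related results of Milman, Yehudayoff \cite{MY} and Kolesnikov, Livshyts, Rotem \cite{KLR}.

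What is known in general is a necessary condition, found by Kolesnikov and Werner \cite{KW} and developed in \cite{CKLR}. Associate with $\Phi$ the probability measures
$$
d\mu_\Phi=\frac1{Z_1}e^{-\alpha\Phi}\rho_1\,dx,\qquad
d\nu_\Phi=\frac1{Z_2}e^{-\beta\Phi^*}\rho_2\,dy .
$$
If $\Phi$ is a maximizer, then $\nabla\Phi$ pushes forward $\mu_\Phi$ onto $\nu_\Phi$. In other words, $\Phi$ is a weak solution of
\begin{equation}\label{MA}
\frac1{Z_1}e^{-\alpha\Phi}\rho_1=\frac1{Z_2}e^{-\beta\Phi^*(\nabla\Phi)}\rho_2(\nabla\Phi)\det D^2\Phi .
\end{equation}
For Lebesgue measure and $\alpha=\beta$, this equation leads to a proof of (\ref{ball}) \cite{CKLR}; see also Cordero-Erausquin, Gozlan, Nakamura, Tsuji \cite{CGNT} on local maximizers in that case. In general, (\ref{MA}) is not sufficient for maximality. A counterexample with a homogeneous weight is given in \cite[Section 8.2]{CKLR}.

We show that for log-concave weights it is always sufficient. From now on a \emph{weight} is an even log-concave function $\rho\colon\R^n\to[0,\infty)$ which is not almost everywhere zero. It need not be smooth, positive or integrable. We write $\Omega_i=\inte\{\rho_i>0\}$.

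\begin{definition}\label{def-solution}
A function $\Phi\in\class$ is a \emph{solution} of (\ref{MA}) if $\Phi$ is finite on $\Omega_1$, $\Phi^*$ is finite on $\Omega_2$, and $\nabla\Phi$ pushes forward $\mu_\Phi$ onto $\nu_\Phi$.
\end{definition}

\begin{mainthm}\label{thmA}
Let $\rho_1,\rho_2$ be weights and let $\alpha,\beta>0$. A function $\Phi\in\class$ maximizes $\bs$ if and only if it is a solution of (\ref{MA}).
\end{mainthm}

When $\alpha=\beta$ and $\rho_1=\rho_2$, the function $|x|^2/2$ is visibly a solution. Thus Theorem \ref{thmA} contains (\ref{ball}) and Klartag's theorem. Neither is used in the proof.

Existence and uniqueness depend only on the order of $\alpha$ and $\beta$ and on the subspaces
$$
E_i=E(\rho_i)=\{z\in\R^n:\ \rho_i\text{ is invariant under the translations by }tz,\ t\in\R\}.
$$
A weight $\rho$ is integrable exactly when $E(\rho)=\{0\}$. The two factors of (\ref{BS}) play symmetric roles, so we may assume that $\alpha\ge\beta$.

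\begin{mainthm}\label{thmB}
Let $\rho_1,\rho_2$ be weights.
\begin{enumerate}
\item Let $\alpha>\beta$. If $\rho_2$ is integrable, then $\bs$ has a maximizer, and any two maximizers differ by a constant on $\Omega_1$. If $\rho_2$ is not integrable, then $\bs$ is unbounded.
\item Let $\alpha=\beta$. Then $\bs$ is bounded, and it has a maximizer if and only if
\begin{equation}\label{split}
\R^n=E_1\oplus E_2^\perp .
\end{equation}
In this case choose dual linear coordinates in which $E_1=E_2=\R^k\times\{0\}$, so that $\rho_i(x',x'')=\rho_i''(x'')$ with $\rho_i''$ integrable. The functional with weights $\rho_1'',\rho_2''$ has a maximizer $\varphi$. All the functions
$$
q(x')+\varphi(x'')+c,\qquad q\text{ a positive definite quadratic form},\quad c\in\R,
$$
maximize $\bs$, and every maximizer coincides on $\Omega_1$ with one of them.
\end{enumerate}
\end{mainthm}

In particular, for two integrable weights and any $\alpha,\beta>0$, equation (\ref{MA}) has exactly one even solution on $\Omega_1$, up to an additive constant.

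Taking $\rho_1=1$ gives a large family of sharp inequalities with non-Gaussian extremizers and no symmetry other than evenness.

\begin{corollary}\label{cor-V}
Let $p\ge2$ and let $V\in\class\cap C^2(\R^n)$ satisfy $D^2V>0$. Assume that
$$
\rho_{p,V}=e^{\frac1{p-1}V^*-V(\nabla V^*)}\det D^2V^*
$$
is log-concave on $\nabla V(\R^n)$. Then for every $\Phi\in\class$
\begin{equation}\label{ineq-V}
\int e^{-\Phi}dx\,\Bigl(\int e^{-\frac1{p-1}(\Phi^*-V^*)(\nabla V)}e^{-V}dx\Bigr)^{p-1}\le\Bigl(\int e^{-V}dx\Bigr)^p .
\end{equation}
If $p>2$, every positive integrable weight equals $\rho_{p,V}$ for exactly one such $V$.
\end{corollary}

Uniqueness also forces the maximizer to inherit the symmetries of the data, including those which are not generated by reflections.

\begin{corollary}\label{cor-sym}
Suppose that one of the weights is integrable and that $\Phi$ is a maximizer with $\Phi(0)=0$. Let $T\in GL_n(\R)$.
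\begin{enumerate}
\item If $\rho_1\circ T=\rho_1$ and $\rho_2\circ T^{-t}=\rho_2$, then $\Phi\circ T=\Phi$ on $\Omega_1$.
\item If $\alpha=\beta$, $T^t=\pm T$ and $\rho_2\circ T=\rho_1$, then $\Phi^*\circ T=\Phi$ on $\Omega_1$.
\end{enumerate}
\end{corollary}

Inequality (\ref{ball}) has two well-known Gaussian consequences: Fathi's symmetrized Talagrand inequality \cite{Fathi}, and the Poincar\'e inequality with constant $1/2$ for even functions (see \cite{CFM}). Maximizers of (\ref{BS}) satisfy analogues of both; see Kolesnikov \cite{Kol} and \cite[Proposition 1.7]{CKLR}. Theorem \ref{thmA} replaces the hypothesis of maximality by a convexity condition. Below, $H$ denotes relative entropy and
\begin{equation}\label{cost}
D(x,y)=\Phi(x)+\Phi^*(y)-\ip xy\ge0 .
\end{equation}

\begin{mainthm}\label{thmC}
Let $\mu=e^{-V}dx$ and $\nu=e^{-W}dy$ be even probability measures on open convex sets $\Omega_1$ and $\Omega_2$. Let $\nabla\Phi$, with $\Phi\in\class$, be the optimal transportation of $\mu$ onto $\nu$. Assume that $V-\alpha\Phi$ is finite and convex on $\Omega_1$, and that $W-\beta\Phi^*$ is finite and convex on $\Omega_2$, where $\alpha,\beta>0$.
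\begin{enumerate}
\item For all even probability measures $\mu'$ on $\Omega_1$ and $\nu'$ on $\Omega_2$,
$$
\inf_{\pi}\int D\,d\pi\le\frac1\alpha H(\mu'|\mu)+\frac1\beta H(\nu'|\nu),
$$
where the infimum is over couplings of $\mu'$ and $\nu'$.
\item If $\nabla\Phi\colon\Omega_1\to\Omega_2$ is a $C^1$ diffeomorphism, as is always the case when $\Omega_1=\Omega_2=\R^n$, then every even $f\in C^1(\Omega_1)\cap L^2(\mu)$ satisfies
$$
\Var_\mu f\le\frac1{\alpha+\beta}\int\ip{(D^2\Phi)^{-1}\nabla f}{\nabla f}\,d\mu .
$$
\end{enumerate}
\end{mainthm}

The Brascamp--Lieb inequality \cite{BL}, applied to $\mu$ or to $\nu$, gives the constant $1/\alpha$ or $1/\beta$ in part 2. For even functions the two curvatures add up. Both parts are sharp for the standard Gaussian measure with $\alpha=\beta=1$.

\begin{remark}
Non-constant homogeneous functions are not weights in our sense. For $p$-homogeneous $V$, inequality (\ref{ineq-V}) is the one asked for in \cite[Question 1.2]{CKLR}, but Corollary \ref{cor-V} covers only quadratic $V$ in that class. Nor do we prove a version for sets, so Rotem's theorem is not a consequence of ours.
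\end{remark}

Let us describe the proof of Theorem \ref{thmA}. A weight $\rho$ may have no hyperplane of symmetry, but $\rho(x_1)\rho(x_2)$ is always invariant under exchanging $x_1$ and $x_2$. We put a competitor on one copy of $\R^n$ and a solution on the other, and symmetrize along the fibers $x_1+x_2=\mathrm{const}$. The Legendre transform is then symmetrized along the fibers $y_1-y_2=\mathrm{const}$, and neither integral decreases. Next we adjoin two more copies of the solution and symmetrize again, and so on. The difference between the competitor and the solution gets spread over more and more independent variables, and it converges to a constant. In the limit only the first variation remains, and this is controlled by (\ref{MA}).

The behavior of polarity under symmetrization is an idea of Meyer and Pajor \cite{MP}. Symmetrization along fibers of higher dimension goes back to McMullen \cite{McMullen}; see also \cite{BGG}. Doubling the variables is familiar from Lieb \cite{Lieb}. It was applied to Santal\'o-type inequalities by Nakamura, Tsuji \cite{NT} and Courtade, Wang \cite{CW}, in settings where the extremizers are Gaussian. In our iteration the solution need not be known explicitly.

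Section \ref{sec-prelim} collects preliminaries, and Section \ref{sec-sym} introduces the symmetrization. Theorem \ref{thmA} is proved in Section \ref{sec-transport}. Sections \ref{sec-exist} and \ref{sec-unique} deal with existence and uniqueness, and give Theorem \ref{thmB} and the two corollaries. Theorem \ref{thmC} is proved in Section \ref{sec-BL}.

\section{Preliminaries}\label{sec-prelim}

We write $(f\oplus g)(x_1,x_2)=f(x_1)+g(x_2)$. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Weights}

A weight $\rho$ is bounded by $\rho(0)$. It is positive and continuous on the symmetric open convex set $\Omega=\inte\{\rho>0\}$. After a change on a null set we may, and always do, assume that $\rho=0$ outside $\Omega$.

\begin{lemma}\label{lem-weight}
If $\inf_{k\in\mathbb Z}\rho(kz)>0$, then $z\in E(\rho)$. If $E(\rho)=\{0\}$, then $\rho(x)\le Ce^{-c|x|}$.
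\end{lemma}

\begin{proof}
Under the first assumption the convex function $P=-\log\rho$ is bounded above on $\R z$. Given $x\in\Omega$, choose $\varepsilon\in(0,1)$ with $x/(1-\varepsilon)\in\Omega$. Then
$$
P(x+tz)\le(1-\varepsilon)P\Bigl(\frac x{1-\varepsilon}\Bigr)+\varepsilon P\Bigl(\frac{tz}\varepsilon\Bigr).
$$
So $t\mapsto P(x+tz)$ is convex and bounded above, hence constant. This gives $z\in E(\rho)$.

If $E(\rho)=\{0\}$, it follows that the symmetric convex neighborhood $\{P\le P(0)+1\}$ of the origin contains no line. Hence it is bounded, and $P$ grows at least linearly.
\end{proof}

\subsection{Convex functions and the Legendre transform}

We use \cite{RW} for standard facts. If $\Phi\in\class$, then $\Phi^*\in\class$, $\min\Phi=\Phi(0)=-\Phi^*(0)$, and $\Phi(x)\ge c|x|-C$. Hence $0<Z_1,Z_2<\infty$, and $\mu_\Phi,\nu_\Phi$ have exponential tails.

The value of $\bs$ does not change if a constant is added to $\Phi$, or if $(\Phi,\alpha,\rho_1)$ and $(\Phi^*,\beta,\rho_2)$ are exchanged. We refer to the latter as \emph{duality}. Replacing $\Phi,\rho_1,\rho_2$ by $\Phi\circ T$, $\rho_1\circ T$, $\rho_2\circ T^{-t}$ multiplies $\bs$ by $|\det T|^{1/\beta-1/\alpha}$. This is what we mean by a change of dual linear coordinates.

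\subsection{Optimal transportation}

Suppose that $\Phi$ is finite on $\Omega_1$ and $\Phi^*$ is finite on $\Omega_2$. Both are then differentiable almost everywhere on these sets. Moreover $D(x,y)=0$ is equivalent to $y\in\partial\Phi(x)$, and to $x\in\partial\Phi^*(y)$. Therefore $\Phi$ is a solution if and only if
\begin{equation}\label{coupling}
\text{there is a coupling $\pi$ of $\mu_\Phi$ and $\nu_\Phi$ such that $D=0$ holds $\pi$-almost everywhere.}
\end{equation}
In particular the notion of solution is invariant under duality. A direct sum of solutions with the same $\alpha,\beta$ is a solution for the product weights.

We also recall that the optimal transportation between two probability measures with positive, locally Lipschitz densities on $\R^n$ is a $C^1$ diffeomorphism of $\R^n$ (Caffarelli's theory; see \cite{CF}). This is needed only for the last assertion of Corollary \ref{cor-V} and for the case $\Omega_1=\Omega_2=\R^n$ of Theorem \ref{thmC}(2).

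\subsection{The Pr\'ekopa--Leindler inequality}

If $a,b,h\ge0$ are measurable on $\R^n$ and $h(\frac{x+y}2)^2\ge a(x)b(y)$ for all $x,y$, then $(\int h)^2\ge\int a\int b$. If equality holds and the integrals are positive and finite, then $b$ is almost everywhere a multiple of a translate of $a$ (Dubuc \cite{Dubuc}).

\section{Symmetrization}\label{sec-sym}

Throughout this section $\Phi\in\class$ is finite on $\Omega_1$ and $\Psi=\Phi^*$ is finite on $\Omega_2$. We put $\mu=\mu_\Phi$, $\nu=\nu_\Phi$, and
$$
\Delta_e\Phi(x)=\Phi(x+e)+\Phi(x-e)-2\Phi(x)\ge0 .
$$

Let $u\colon\Omega_1\to\R$ be upper semi-continuous, with $u+\Phi$ bounded below. Define on $\Omega_1\times\Omega_1$
\begin{equation}\label{S}
S_\Phi u(x_1,x_2)=\frac12\inf_e\Bigl[u(x_1+e)+u(x_2+e)+\Delta_e\Phi(x_1)+\Delta_e\Phi(x_2)\Bigr],
\end{equation}
where $e$ runs over the vectors with $x_1\pm e,\ x_2\pm e\in\Omega_1$. The function $\Phi\oplus\Phi+S_\Phi u$ is the symmetral of $(\Phi+u)\oplus\Phi$ along the fibers $x_1+x_2=\mathrm{const}$.

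\begin{lemma}\label{lem-basic}
The function $S_\Phi u$ is finite and upper semi-continuous, and it is even if $u$ is even. Moreover
\begin{equation}\label{below-average}
\inf u\le S_\Phi u(x_1,x_2)\le\frac{u(x_1)+u(x_2)}2 .
\end{equation}
\end{lemma}

\begin{proof}
The bracket in (\ref{S}) is bounded below in $e$, because $u+\Phi$ and $\Phi$ are bounded below. For fixed $e$ it is upper semi-continuous on an open set of pairs $(x_1,x_2)$. Extended by $+\infty$, it is upper semi-continuous everywhere, and so is the infimum. Evenness follows on replacing $e$ by $-e$. The two bounds follow from $\Delta_e\Phi\ge0$ and from the choice $e=0$.
\end{proof}

\subsection{Monotonicity of the integrals}

Let $m=e^{-\alpha\Phi}\rho_1/Z_1$ be the density of $\mu$. For $s\in\Omega_1$ let $\Omega_1^s=\{d:\ s\pm d\in\Omega_1\}$. On this symmetric open convex set define
\begin{align*}
w_s(d)&=\rho_1(s+d)\rho_1(s-d),\\
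a_s(d)&=e^{-\alpha u(s+d)}\,m(s+d)m(s-d),\\
h_s(d)&=e^{-\alpha S_\Phi u(s+d,\,s-d)}\,m(s+d)m(s-d),
\end{align*}
and extend these functions by zero. Note that $w_s$ is even and log-concave.

\begin{proposition}\label{prop-mono}
If $d\pm e\in\Omega_1^s$, then
\begin{equation}\label{fiber}
h_s(d)^2\ \ge\ \frac{w_s(d)^2}{w_s(d+e)w_s(d-e)}\,a_s(e+d)\,a_s(e-d)\ \ge\ a_s(e+d)\,a_s(e-d).
\end{equation}
Consequently $\int h_s\ge\int a_s$ for every $s\in\Omega_1$, and
\begin{equation}\label{mono}
\int e^{-\alpha S_\Phi u}\,d(\mu\otimes\mu)\ge\int e^{-\alpha u}\,d\mu .
\end{equation}
\end{proposition}

\begin{proof}
Put $x_1=s+d$ and $x_2=s-d$. The vector $e$ is allowed in (\ref{S}), and
\begin{align*}
a_s(e+d)\,a_s(e-d)
&=e^{-\alpha[u(x_1+e)+u(x_2+e)]}\prod_{i=1}^2m(x_i+e)m(x_i-e)\\
&=e^{-\alpha[u(x_1+e)+u(x_2+e)+\Delta_e\Phi(x_1)+\Delta_e\Phi(x_2)]}\,m(x_1)^2m(x_2)^2\,
\frac{w_s(d+e)w_s(d-e)}{w_s(d)^2}.
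\end{align*}
This gives the first inequality in (\ref{fiber}). The second is the log-concavity of $w_s$.

Thus the Pr\'ekopa--Leindler inequality applies to $a_s(\cdot)$, $a_s(-\,\cdot)$ and $h_s$. The first two functions have the same integral, so $\int h_s\ge\int a_s$. Integrating in $s$ and returning to the variables $x_1,x_2$ gives (\ref{mono}).
\end{proof}

\subsection{Compatibility with the Legendre transform}

We call a pair of even upper semi-continuous functions $u\colon\Omega_1\to(-\infty,+\infty]$, $v\colon\Omega_2\to(-\infty,+\infty]$ \emph{admissible} if
\begin{equation}\label{admissible}
u(x)+v(y)+D(x,y)\ge0\qquad\text{for all }x\in\Omega_1,\ y\in\Omega_2 .
\end{equation}
By the \emph{doubled problem} we mean the one on $\R^{2n}$ with weights $\rho_1\otimes\rho_1$, $\rho_2\otimes\rho_2$ and potential $\Phi\oplus\Phi$. Its measures are $\mu\otimes\mu$ and $\nu\otimes\nu$, and its cost is $D(x_1,y_1)+D(x_2,y_2)$.

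\begin{proposition}\label{prop-double}
Let $(u,v)$ be a finite admissible pair with $u+\Phi$ and $v+\Psi$ bounded below. Then
$$
\tilde u(x_1,x_2)=S_\Phi u(x_1,x_2),\qquad \tilde v(y_1,y_2)=S_\Psi v(y_1,-y_2)
$$
form an admissible pair for the doubled problem. Both functions satisfy the bounds (\ref{below-average}), and
$$
\int e^{-\alpha\tilde u}\,d(\mu\otimes\mu)\ge\int e^{-\alpha u}\,d\mu,\qquad
\int e^{-\beta\tilde v}\,d(\nu\otimes\nu)\ge\int e^{-\beta v}\,d\nu .
$$
\end{proposition}

\begin{proof}
Since $v$ and $\nu$ are even, everything except (\ref{admissible}) follows from Lemma \ref{lem-basic}, Proposition \ref{prop-mono} and their dual versions. Since $v$ and $\Psi$ are even,
$$
\tilde v(y_1,y_2)=\frac12\inf_\eta\Bigl[v(y_1+\eta)+v(y_2-\eta)+\Delta_\eta\Psi(y_1)+\Delta_\eta\Psi(y_2)\Bigr].
$$
Fix vectors $e$ and $\eta$ allowed in the two infima. By (\ref{cost}),
\begin{align*}
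D(x_1+e,y_1+\eta)+D(x_1-e,y_1-\eta)&=2D(x_1,y_1)+\Delta_e\Phi(x_1)+\Delta_\eta\Psi(y_1)-2\ip e\eta,\\
D(x_2+e,y_2-\eta)+D(x_2-e,y_2+\eta)&=2D(x_2,y_2)+\Delta_e\Phi(x_2)+\Delta_\eta\Psi(y_2)+2\ip e\eta .
\end{align*}
When we add these identities the terms $\ip e\eta$ cancel. On each left-hand side, bound the first term from below by (\ref{admissible}) and the second by zero. We get
$$
u(x_1+e)+u(x_2+e)+v(y_1+\eta)+v(y_2-\eta)
+\sum_{i=1}^2\bigl[\Delta_e\Phi(x_i)+\Delta_\eta\Psi(y_i)+2D(x_i,y_i)\bigr]\ge0 .
$$
Taking the infimum over $e$ and $\eta$ completes the proof.
\end{proof}

\section{The mass transport characterization of maximizers}\label{sec-transport}

\subsection{Solutions are global maximizers}

We prove the inequality in the form of Maurey's property $(\tau)$ \cite{Maurey}, with the convention $0\cdot\infty=0$.

\begin{theorem}\label{thm-tau}
Let $\Phi$ be a solution, $\mu=\mu_\Phi$ and $\nu=\nu_\Phi$. Then every admissible pair $(u,v)$ satisfies
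\begin{equation}\label{tau}
\Bigl(\int e^{-\alpha u}\,d\mu\Bigr)^{\frac1\alpha}\Bigl(\int e^{-\beta v}\,d\nu\Bigr)^{\frac1\beta}\le1 .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: truncation.} For $R>0$ let $u^R=\max(-R,\min(u,R))$, and define $v^R$ in the same way. The pair $(u^R,v^R)$ is admissible. Indeed, if $u^R(x)=R$ or $v^R(y)=R$, then $u^R(x)+v^R(y)\ge0$. Otherwise $u^R(x)\ge u(x)$ and $v^R(y)\ge v(y)$. By Fatou's lemma we may therefore assume that $|u|,|v|\le R$.

\emph{Step 2: iteration.} Put $(u_0,v_0)=(u,v)$ and $(u_{k+1},v_{k+1})=(\tilde u_k,\tilde v_k)$, where Proposition \ref{prop-double} is applied to the product of $2^k$ copies of the problem. Write $\mu_k=\mu^{\otimes2^k}$ and $\nu_k=\nu^{\otimes2^k}$. The pair $(u_k,v_k)$ is admissible for this product, $|u_k|,|v_k|\le R$, and
\begin{equation}\label{iter}
\int e^{-\alpha u}\,d\mu\le\int e^{-\alpha u_k}\,d\mu_k,\qquad
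\int e^{-\beta v}\,d\nu\le\int e^{-\beta v_k}\,d\nu_k .
\end{equation}
Let $A_k=\int u_k\,d\mu_k$ and $B_k=\int v_k\,d\nu_k$. By (\ref{below-average}) these bounded sequences are non-increasing. Denote their limits by $A$ and $B$.

Take $\pi$ as in (\ref{coupling}) and integrate the admissibility condition for $(u_k,v_k)$ against $\pi^{\otimes2^k}$. The cost vanishes almost everywhere, so $A_k+B_k\ge0$. Hence
\begin{equation}\label{AB}
A+B\ge0 .
\end{equation}

\emph{Step 3: the law of large numbers.} Split $2^{k+j}$ variables into $2^j$ consecutive blocks $X_1,\dots,X_{2^j}$ of length $2^k$, and set
$$
U_{k,j}=2^{-j}\sum_{i=1}^{2^j}u_k(X_i).
$$
Applying (\ref{below-average}) $j$ times gives $u_{k+j}\le U_{k,j}$. Therefore
$$
\|U_{k,j}-u_{k+j}\|_{L^1(\mu_{k+j})}=A_k-A_{k+j}\le A_k-A .
$$
The blocks are independent, so $\|U_{k,j}-A_k\|_{L^2(\mu_{k+j})}\le2^{-j/2}R$. Thus
$$
\|u_{k+j}-A\|_{L^1(\mu_{k+j})}\le2(A_k-A)+2^{-j/2}R .
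$$
Letting first $j\to\infty$ and then $k\to\infty$, we see that $\|u_l-A\|_{L^1(\mu_l)}\to0$ as $l\to\infty$. Since $|u_l|\le R$, it follows that $\int e^{-\alpha u_l}d\mu_l\to e^{-\alpha A}$. In the same way $\int e^{-\beta v_l}d\nu_l\to e^{-\beta B}$.

By (\ref{iter}) and (\ref{AB}), the left-hand side of (\ref{tau}) is at most $e^{-A-B}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}: sufficiency]
Let $\Phi$ be a solution and let $\Phi_1\in\class$. Put $u=\Phi_1-\Phi$ on $\Omega_1\cap\inte\dom\Phi_1$, and $u=+\infty$ on the rest of $\Omega_1$. Define $v$ in the same way from $\Phi_1^*-\Phi^*$. These functions are even and upper semi-continuous, and (\ref{admissible}) is Young's inequality for $\Phi_1$. The boundary of a convex set is a null set, so the left-hand side of (\ref{tau}) equals $\bs(\Phi_1)/\bs(\Phi)$.
\end{proof}

\subsection{The Euler--Lagrange equation}

For positive weights the transport property of maximizers is proved in \cite{KW,CKLR}. We need it for all weights, together with the finiteness required in Definition \ref{def-solution}.

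Let $\Phi$ be a maximizer. If $f$ is even and measurable and $f^{**}\in\class$, then $f^{**}\le f$ and $(f^{**})^*=f^*$. Hence the expression (\ref{BS}) evaluated at $f$ is at most $\bs(\Phi)$, even if $f$ is not convex.

\begin{lemma}\label{lem-finite}
A maximizer $\Phi$ is finite on $\Omega_1$, and $\Phi^*$ is finite on $\Omega_2$.
\end{lemma}

\begin{proof}
By duality it suffices to treat $\Phi$. Choose $c_0>0$ with $\nu_\Phi(|y|>r)\le Ce^{-c_0r}$ for all $r$, and put $\delta=c_0/(2\alpha)$.

Suppose that $U=\inte\dom\Phi$ does not contain $\Omega_1$. Then $\Omega_1$ meets $\partial U$. So there are a point $x_0\in U$ and a non-empty open set $O\subset\Omega_1\setminus\overline U$ contained in the ball of radius $\delta$ about $x_0$. For large $R$ let $f=R$ on $O\cup(-O)$, and $f=\Phi$ elsewhere. Then $f^{**}\in\class$ and
$$
\int e^{-\alpha f}\rho_1\,dx=Z_1\bigl(1+ce^{-\alpha R}\bigr),
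$$
with $c>0$ independent of $R$. For $x\in O\cup(-O)$,
$$
\ip xy-R\le\Phi^*(y)+\Phi(x_0)+\delta|y|-R .
$$
Hence $f^*(y)=\Phi^*(y)$ whenever $\delta|y|\le R-\Phi(x_0)$, and
$$
\int e^{-\beta f^*}\rho_2\,dy\ge Z_2\bigl(1-Ce^{-2\alpha R}\bigr).
$$
For large $R$ the two displayed integrals contradict the maximality of $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}: necessity]
We use the variational argument of Gangbo \cite{Gangbo}. Let $g$ be even, bounded and continuous, and let $f_t=\Phi+tg$. Then $f_t^{**}\in\class$ and $|f_t^*-\Phi^*|\le|t|\|g\|_\infty$ on $\dom\Phi^*$.

Let $y\in\Omega_2$ be a point where $\Phi^*$ is differentiable, and put $x_0=\nabla\Phi^*(y)$. For $t\ne0$ choose $x_t$ with $f_t^*(y)\le\ip{x_t}y-f_t(x_t)+t^2$. Then
$$
-tg(x_0)\le f_t^*(y)-\Phi^*(y)\le-D(x_t,y)-tg(x_t)+t^2 .
$$
In particular $D(x_t,y)\to0$ as $t\to0$. The function $D(\cdot,y)\ge0$ is convex and lower semi-continuous, and it vanishes only at $x_0$. Hence $x_t\to x_0$, and $\frac d{dt}f_t^*(y)|_{t=0}=-g(\nabla\Phi^*(y))$.

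By dominated convergence and the maximality of $\Phi$,
$$
0=\frac d{dt}\Big|_{t=0}\log\bs(f_t)=-\int g\,d\mu_\Phi+\int g(\nabla\Phi^*)\,d\nu_\Phi .
$$
For odd $g$ both integrals vanish. Thus $\nabla\Phi^*$ pushes forward $\nu_\Phi$ onto $\mu_\Phi$, which gives (\ref{coupling}). Together with Lemma \ref{lem-finite}, this shows that $\Phi$ is a solution.
\end{proof}

\section{Existence of maximizers}\label{sec-exist}

\begin{proposition}\label{prop-exist}
Suppose that $\rho_2$ is integrable, and that either $\alpha>\beta$ or $\rho_1$ is integrable. Then $\bs$ has a maximizer.
\end{proposition}

\begin{proof}
Let $\Phi\in\class$ with $\Phi(0)=0$, and let $K=\{\Phi\le1\}$. This is a symmetric convex body, and
$$
\Phi\ge\|\cdot\|_K-1,\qquad \Phi^*\ge\|\cdot\|_{K^\circ}-1 .
$$
By John's theorem there is a centered ellipsoid $\mathcal E$ with $\mathcal E\subset K\subset\sqrt n\,\mathcal E$. Let $r_1,\dots,r_n$ be its semi-axes. In the corresponding orthonormal coordinates,
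$$
\Phi(x)\ge\frac1n\sum_i\frac{|x_i|}{r_i}-1,\qquad
\Phi^*(y)\ge\frac1{\sqrt n}\sum_ir_i|y_i|-1 .
$$
By Lemma \ref{lem-weight} we have, with constants independent of $\Phi$,
$$
Z_2\le C\prod_i\frac1{1+r_i},\qquad Z_1\le C\prod_ir_i,\qquad\text{and}\quad
Z_1\le C\prod_i\frac{r_i}{1+r_i}\ \text{ if $\rho_1$ is integrable.}
$$
Hence $\bs(\Phi)\le C\prod_i\theta(r_i)$, where
$$
\theta(r)=\frac{r^{1/\alpha}}{(1+r)^{1/\beta}}\ \text{ if }\alpha>\beta,\qquad
\theta(r)=\frac{r^{1/\alpha}}{(1+r)^{1/\alpha+1/\beta}}\ \text{ otherwise.}
$$
In both cases $\theta$ is bounded and tends to zero at $0$ and at $\infty$. So $\bs$ is bounded, and along a maximizing sequence $\Phi_j$ with $\Phi_j(0)=0$ the semi-axes stay in a compact subset of $(0,\infty)$. For some $c>0$ independent of $j$ this gives
$$
\Phi_j\le1\text{ on }cB_2^n,\qquad \Phi_j(x)\ge c|x|-1,\qquad \Phi_j^*(y)\ge c|y|-1 .
$$

A subsequence epi-converges to an even lower semi-continuous convex function $\Phi$ \cite[Theorem 7.6]{RW}. The first two bounds pass to the limit, so $\Phi\in\class$. The conjugates epi-converge to $\Phi^*$ \cite[Theorem 11.34]{RW}. In particular $\liminf\Phi_j\ge\Phi$ and $\liminf\Phi_j^*\ge\Phi^*$ pointwise. The linear lower bounds allow us to use the reverse Fatou lemma, which gives $\bs(\Phi)\ge\lim\bs(\Phi_j)$.
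\end{proof}

\begin{proposition}\label{prop-unbounded}
If $\alpha>\beta$ and $\rho_2$ is not integrable, then $\bs$ is unbounded.
\end{proposition}

\begin{proof}
Choose orthonormal coordinates with $e_1\in E_2$, and let $\Phi_t(x)=\frac12(t^2x_1^2+x_2^2+\dots+x_n^2)$ for $t\ge1$. Since $\rho_1$ is bounded below near the origin, $Z_1\ge c/t$. Since $\rho_2$ does not depend on $y_1$, $Z_2\ge ct$. Hence $\bs(\Phi_t)\ge ct^{1/\beta-1/\alpha}\to\infty$.
\end{proof}

\section{Uniqueness of maximizers}\label{sec-unique}

\subsection{Equality in the symmetrization}

\begin{lemma}\label{lem-equality}
Let $\Phi$ and $\Phi_1$ be maximizers. For every $s\in\Omega_1$ there is $z\in E_1$ such that
\begin{equation}\label{FE}
\Phi_1(s+z+d)-\Phi_1(s+z-d)=\Phi(s-z+d)-\Phi(s-z-d)\qquad\text{for all }d\in\Omega_1^s .
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{thmA} both functions are solutions. The pair $u=\Phi_1-\Phi$, $v=\Phi_1^*-\Phi^*$ is therefore finite, continuous and admissible, and it gives equality in (\ref{tau}). Theorem \ref{thm-tau} also applies to $(\tilde u,\tilde v)$, because $\Phi\oplus\Phi$ is a solution of the doubled problem. So both integral inequalities of Proposition \ref{prop-double} are equalities. By Proposition \ref{prop-mono},
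\begin{equation}\label{eq-fiber}
\int h_s=\int a_s\qquad\text{for almost every }s\in\Omega_1 .
\end{equation}
In the present case
$$
a_s(d)=Z_1^{-2}\,e^{-\alpha[\Phi_1(s+d)+\Phi(s-d)]}\,w_s(d).
$$
This function is integrable, and it is positive and continuous on $\Omega_1^s$. Let $z=z(s)$ be its barycenter. By dominated convergence, $z(s)$ is continuous on $\Omega_1$. Since $\Phi,\Phi_1$ are continuous on $\Omega_1=\Omega_1+E_1$, it is enough to prove that $z(s)\in E_1$ and that (\ref{FE}) holds when $s$ satisfies (\ref{eq-fiber}).

Fix such an $s$. By Dubuc's theorem $a_s(-\,\cdot)$ is almost everywhere a translate of $a_s$. Comparing barycenters, we find
\begin{equation}\label{a-sym}
a_s(z+d)=a_s(z-d)
\end{equation}
for almost every $d$. Hence the open convex set $\Omega_1^s$ is symmetric about $z$, and (\ref{a-sym}) holds for all $d$ by continuity. The set $\Omega_1^s$ is also symmetric about $0$. So it is invariant under translation by $2z$, and by convexity under translation by $z$.

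We may therefore take $e=z$ in (\ref{fiber}). With (\ref{a-sym}) this gives
$$
h_s(d)\ \ge\ \frac{w_s(d)}{\sqrt{w_s(d+z)w_s(d-z)}}\;a_s(z+d)\ \ge\ a_s(z+d),\qquad d\in\Omega_1^s .
$$
The two outer terms have the same integral. Hence $w_s(d)^2=w_s(d+z)w_s(d-z)$ almost everywhere in $\Omega_1^s$, and then everywhere by continuity. Thus $k\mapsto\log w_s(kz)$ is affine on $\mathbb Z$. It is also even, so it is constant. As $\rho_1$ is even and log-concave,
$$
\rho_1(kz)^2\ge\rho_1(kz+s)\rho_1(kz-s)=w_s(kz)=w_s(0)>0 .
$$
By Lemma \ref{lem-weight}, $z\in E_1$. Consequently $w_s(z+d)=w_s(z-d)$, and cancelling this factor in (\ref{a-sym}) gives (\ref{FE}).
\end{proof}

\begin{proposition}\label{prop-unique}
If one of the weights is integrable, then any two maximizers $\Phi,\Phi_1$ differ by a constant on $\Omega_1$.
\end{proposition}

\begin{proof}
If $E_1=\{0\}$, then (\ref{FE}) says that $\Phi_1-\Phi$ takes the same value at $s+d$ and $s-d$. These are two arbitrary points of $\Omega_1$.

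If $E_2=\{0\}$, duality shows that $\Phi_1^*-\Phi^*$ is constant on $\Omega_2$. For almost every $x\in\Omega_1$ we have $\nabla\Phi(x)\in\Omega_2$, and therefore $\Phi(x)=\sup_{y\in\Omega_2}(\ip xy-\Phi^*(y))$. The same holds for $\Phi_1$. So $\Phi_1-\Phi$ is constant almost everywhere on $\Omega_1$, and then everywhere by continuity.
\end{proof}

\subsection{Equal exponents: the Gaussian factor}

\begin{proposition}\label{prop-split}
Let $\alpha=\beta$, let $\Phi$ be a maximizer, and put $\Psi=\Phi^*$. Then (\ref{split}) holds. Moreover, there are positive definite quadratic forms $q$ on $E_1$ and $r$ on $E_2$ such that
\begin{align*}
\Phi(x'+x'')&=q(x')+\Phi(x''),&&x'\in E_1,\quad x''\in E_2^\perp\cap\Omega_1,\\
\Psi(y'+y'')&=r(y')+\Psi(y''),&&y'\in E_2,\quad y''\in E_1^\perp\cap\Omega_2 .
\end{align*}
\end{proposition}

\begin{proof}
Let $G$ be the set of $z\in E_2$ for which $\Psi(\cdot+z)-\Psi$ is affine on $\Omega_2$, and let $\ell(z)$ be the gradient of this affine function. Then $G$ is a closed subgroup of $E_2$, and $\ell$ is continuous and additive. Since $\Psi$ is even, the affine function vanishes at $-z/2$. Thus
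\begin{equation}\label{ell}
\Psi(y+z)-\Psi(y)=\ip{\ell(z)}{y+z/2},\qquad z\in G,\ y\in\Omega_2 .
\end{equation}
Let $G_0$ be the largest linear subspace contained in $G$. On $G_0$ the map $\ell$ is linear, and $\Psi(tz)-\Psi(0)=\frac{t^2}2\ip{\ell(z)}z$. As $\Psi$ tends to infinity,
\begin{equation}\label{positive}
\ip{\ell(z)}z>0\qquad\text{for }z\in G_0\setminus\{0\}.
\end{equation}

We claim that $E_1\subset\ell(G_0)$. Fix $\xi\in E_1\setminus\{0\}$. Add one variable, on which the weights do not depend, and consider on $\R^{n+1}$
$$
\hat\Phi(x,x_0)=\Phi(x)+\tfrac12x_0^2,\qquad \hat\Phi_1(x,x_0)=\Phi(x+x_0\xi)+\tfrac12x_0^2 .
$$
Their conjugates are
$$
\hat\Phi^*(y,y_0)=\Psi(y)+\tfrac12y_0^2,\qquad \hat\Phi_1^*(y,y_0)=\Psi(y)+\tfrac12\bigl(y_0-\ip\xi y\bigr)^2 .
$$
Since $\alpha=\beta$, the function $\hat\Phi$ is a solution, and hence a maximizer. Since $\xi\in E_1$, the functional has the same value at $\hat\Phi_1$, which is therefore a maximizer too.

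Apply the dual version of Lemma \ref{lem-equality} at the point $s=(0,t)$, $t\in\R$. We obtain $(z,z_0)\in E_2\times\R$ such that, for all $y\in\Omega_2$ and $y_0\in\R$,
$$
\Psi(y+z)-\Psi(y-z)+2\bigl(t+z_0-\ip\xi z\bigr)\bigl(y_0-\ip\xi y\bigr)
=\Psi(y-z)-\Psi(y+z)+2(t-z_0)y_0 .
$$
The coefficients of $y_0$ must agree, so $\kappa:=t-z_0=t+z_0-\ip\xi z$. It follows that
$$
\Psi(y+z)-\Psi(y-z)=\kappa\ip\xi y,\qquad t=\kappa+\tfrac12\ip\xi z .
$$
Thus $2z\in G$ and $\ell(2z)=\kappa\xi$. The vector $z$ determines $\kappa$, and hence $t$, so different values of $t$ give different vectors $z$. Therefore the closed subgroup $\ell^{-1}(\R\xi)$ of $E_2$ is uncountable, and it contains a line. This line lies in $G_0$, and $\ell$ does not vanish on it by (\ref{positive}). Hence $\xi\in\ell(G_0)$, as claimed.

The claim gives $\dim E_1\le\dim G_0\le\dim E_2$. By duality also $\dim E_2\le\dim E_1$. So $G_0=E_2$ and $\ell(E_2)=E_1$. Now (\ref{positive}) shows that $E_1\cap E_2^\perp=\{0\}$, and (\ref{split}) follows by counting dimensions. For $y''\in E_1^\perp\cap\Omega_2$, formula (\ref{ell}) gives the decomposition of $\Psi$ with $r(y')=\frac12\ip{\ell(y')}{y'}$. The decomposition of $\Phi$ follows by duality.
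\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Part 1 is contained in Propositions \ref{prop-exist}, \ref{prop-unbounded} and \ref{prop-unique}.

Let $\alpha=\beta$. Weights are bounded, so boundedness of $\bs$ follows from Theorem \ref{thmA} for constant weights and the solution $|x|^2/2$. The necessity of (\ref{split}) is part of Proposition \ref{prop-split}.

Assume (\ref{split}). Choose $T$ mapping $\R^k\times\{0\}$ onto $E_1$ and $\{0\}\times\R^{n-k}$ onto $E_2^\perp$. After the corresponding change of dual coordinates, $E_1=E_2=\R^k\times\{0\}$. The weights $\rho_i''$ are integrable by Lemma \ref{lem-weight}. Hence the reduced functional $\bs''$ has a maximizer $\varphi$, by Proposition \ref{prop-exist}. Every positive definite quadratic form $q$ on $\R^k$ is a solution for constant weights. So $q\oplus\varphi$ is a solution, and it is a maximizer by Theorem \ref{thmA}.

Conversely, let $\Phi$ be a maximizer with $\Phi(0)=0$, and put $\phi=\Phi(0,\cdot)$, $\psi=\Phi^*(0,\cdot)$. By Proposition \ref{prop-split}, $\Phi=q\oplus\phi$ on $\Omega_1$ and $\Phi^*=r\oplus\psi$ on $\Omega_2$. Young's inequality for $\Phi$ gives $r\ge q^*$ and $\psi\ge\phi^*$. Therefore
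$$
\bs(q\oplus\varphi)\le\bs(\Phi)\le\bs(q\oplus\phi),
$$
and so $\bs''(\varphi)\le\bs''(\phi)$. By Proposition \ref{prop-unique}, $\phi-\varphi$ is constant on $\inte\{\rho_1''>0\}$.
\end{proof}

\begin{remark}
The finiteness requirement in Definition \ref{def-solution} cannot be omitted. Let $\alpha=\beta$, $\rho_1=1$ and $\rho_2=e^{-|y|^2}$. By Theorem \ref{thmB} there is no maximizer. Now take a maximizer for the weights $1_{B_2^n}$ and $\rho_2$, and redefine it to be $+\infty$ outside $B_2^n$. It remains a maximizer for these weights. So its gradient pushes forward $\mu_\Phi$ onto $\nu_\Phi$, and the two measures do not change when $1_{B_2^n}$ is replaced by $1$.
\end{remark}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor-V}]
Take $\alpha=1$, $\beta=1/(p-1)$, $\rho_1=1$, and $\rho_2=\rho_{p,V}$ on $\nabla V(\R^n)=\inte\dom V^*$. Then $e^{-\beta V^*}\rho_2$ is the density of the image of $e^{-V}dx$ under $\nabla V$, so $V$ is a solution. After the substitution $y=\nabla V(x)$, the inequality $\bs(\Phi)\le\bs(V)$ becomes (\ref{ineq-V}).

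Let $p>2$ and let $\rho_2$ be a positive integrable weight. By Theorems \ref{thmA} and \ref{thmB} there is a solution $V$, unique up to an additive constant. Its gradient is a $C^1$ diffeomorphism of $\R^n$, so (\ref{MA}) holds pointwise. It says that $\rho_{p,V}$ is a constant multiple of $\rho_2$. Adding $c$ to $V$ multiplies $\rho_{p,V}$ by $e^{-(1+\beta)c}$, so exactly one normalization gives $\rho_{p,V}=\rho_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-sym}]
In part 1, integrability of one of the weights forces $|\det T|=1$, and so $\bs(\Phi\circ T)=\bs(\Phi)$. In part 2, the conjugate of $\Phi^*\circ T$ is $\Phi\circ T^{-t}$, and $\rho_2\circ T^t=\rho_1$ by evenness. A change of variables gives $\bs(\Phi^*\circ T)=\bs(\Phi)$. In both cases the new maximizer vanishes at the origin, and Proposition \ref{prop-unique} applies.
\end{proof}

\section{Transportation and strong Brascamp--Lieb inequalities}\label{sec-BL}

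Under the assumptions of Theorem \ref{thmC}, the functions $\rho_1=e^{\alpha\Phi-V}1_{\Omega_1}$ and $\rho_2=e^{\beta\Phi^*-W}1_{\Omega_2}$ are weights. For these weights $\Phi$ is a solution, with $\mu_\Phi=\mu$ and $\nu_\Phi=\nu$.

\begin{proof}[Proof of Theorem \ref{thmC}(1)]
We argue as in \cite{Fathi,Kol}. By Kantorovich duality \cite[Theorem 1.3]{Villani}, the left-hand side is the supremum of $-\int u\,d\mu'-\int v\,d\nu'$ over bounded continuous $u,v$ satisfying (\ref{admissible}). Since $D(-x,-y)=D(x,y)$ and $\mu',\nu'$ are even, we may replace $u$ and $v$ by their even parts. The variational formula for entropy gives
$$
-\int u\,d\mu'\le\frac1\alpha H(\mu'|\mu)+\frac1\alpha\log\int e^{-\alpha u}\,d\mu ,
$$
and similarly for $v$. Add the two inequalities and apply (\ref{tau}).
\end{proof}

Part 2 has a direct proof, which is the infinitesimal form of a single doubling step.

\begin{proof}[Proof of Theorem \ref{thmC}(2)]
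Let $X_1,X_2$ be independent with law $\mu$. Put
$$
Y_i=\nabla\Phi(X_i),\qquad g_i=D^2\Phi(X_i),\qquad p_i=\nabla f(X_i),\qquad F=f(X_1)-f(X_2),
$$
so that $\mathbb EF^2=2\Var_\mu f$.

Condition on $X_1+X_2=2s$ and write $X_1=s+d$, $X_2=s-d$. The conditional law of $d$ is even, and its potential is $\alpha[\Phi(s+d)+\Phi(s-d)]$ plus a convex function. The function $F$ is odd in $d$, so its conditional mean is zero. Apply the Brascamp--Lieb inequality \cite{BL} on each fiber and average:
$$
\alpha\,\mathbb EF^2\le\mathbb E\,\bigl\langle(g_1+g_2)^{-1}(p_1+p_2),\,p_1+p_2\bigr\rangle .
$$

Next condition on $Y_1-Y_2=2\delta$ and write $Y_1=\sigma+\delta$, $Y_2=\sigma-\delta$. Because $\nu$ and $f\circ\nabla\Phi^*$ are even, the conditional law of $\sigma$ is even and $F$ is odd in $\sigma$. We have $D^2\Phi^*(Y_i)=g_i^{-1}$, so the same argument gives
$$
\beta\,\mathbb EF^2\le\mathbb E\,\bigl\langle(g_1^{-1}+g_2^{-1})^{-1}(g_1^{-1}p_1-g_2^{-1}p_2),\,g_1^{-1}p_1-g_2^{-1}p_2\bigr\rangle .
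$$

The two integrands add up to $\ip{g_1^{-1}p_1}{p_1}+\ip{g_2^{-1}p_2}{p_2}$. Indeed, after diagonalizing the forms $g_1$ and $g_2$ simultaneously, this is the scalar identity
$$
\frac{(p_1+p_2)^2}{g_1+g_2}+\frac{(g_2p_1-g_1p_2)^2}{g_1g_2(g_1+g_2)}=\frac{p_1^2}{g_1}+\frac{p_2^2}{g_2}.
$$
Hence $2(\alpha+\beta)\Var_\mu f\le2\int\ip{(D^2\Phi)^{-1}\nabla f}{\nabla f}\,d\mu$.
\end{proof}

\end{document}
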